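\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\NEb}{\overline{NE}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Eff}{\operatorname{Eff}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
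\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Effective cycles on quasi-log varieties]
{The cone theorem for effective cycles on quasi-log varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cone Theorem for pairs with arbitrary singularities
without closing the cone of curves, and with algebraic or rational
equivalence in place of numerical equivalence.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Cone Theorem was discovered by S. Mori \cite{Mo} for non-singular
varieties. It was carried over to log terminal pairs by Y. Kawamata,
M. Reid, V. V. Shokurov, J. Koll\'ar and others (see \cite{KM}), and
F. Ambro \cite{Am} removed all restrictions on the singularities.
His setting is the following.

\begin{defn}
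A {\em pair} $(X,B)$ is a normal variety together with an
$\R$-divisor $B\ge 0$ for which $K+B$ is $\R$-Cartier. Its non-log
canonical locus is written $(X,B)_{-\infty}$.
\end{defn}

For a projective pair, \cite[Theorem 0.2]{Am} gives
$$
\NEb(X)=\NEb(X)_{K+B\ge 0}+\NEb(X)_{-\infty}+\sum R_j,
$$
where the middle term comes from $(X,B)_{-\infty}$, and the rays
$R_j$ are contractible and discrete in the negative half space.
O. Fujino \cite{Fu} showed that the $R_j$ are spanned by rational
curves of bounded length, also on quasi-log varieties. The optimal
bound $\dim X+1$ is due to Fujino, E. Jovinelly, B. Lehmann and
E. Riedl \cite{JLR,FJLR}.

These results concern limits of numerical classes. They do not break
up a given curve, since the first two summands of its class need not
be effective. Nor do they see the kernel of the map from algebraic to
numerical equivalence classes, which can have infinite rank
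\cite{Cl}. Our main result decomposes the curve itself. All cycles,
and all equivalences between them, have rational coefficients.

\begin{thm}\label{main}
Let $(X,B)$ be a complex projective pair of dimension $n$, with
arbitrary singularities, and let $H$ be an ample $\R$-divisor. Call a
curve $\Gamma\subset X$ {\em elementary} if one of the following
holds:
\begin{itemize}
\item[(a)] $\Gamma\subset (X,B)_{-\infty}$.
\item[(b)] $(K+B+H)\cdot\Gamma>0$.
\item[(c)] $\Gamma$ is rational and $0<-(K+B)\cdot\Gamma\le n+1$.
\end{itemize}
Then every curve $C\subset X$ has the following properties:
\begin{itemize}
\item[(i)] $C$ is algebraically equivalent to an effective cycle with
elementary components.
\item[(ii)] $C$ is rationally equivalent to a sum $Z+\Lambda$ of
effective cycles, where the components of $Z$ are elementary and
those of $\Lambda$ are rational curves. The degree $H\cdot\Lambda$
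can be made arbitrarily small.
\end{itemize}
\end{thm}

We deduce this from Theorem~\ref{qlog}, which treats relative
quasi-log varieties and produces the equivalences inside a single
fibre. In particular, the cone $\Eff(X)$ of effective $1$-cycles
modulo algebraic equivalence satisfies
$$
\Eff(X)=\Eff(X)_{K+B+H\ge 0}+\Eff(X)_{-\infty}+
\sum_{j=1}^{l}\Q_{\ge 0}[\Gamma_j]
$$
for finitely many curves $\Gamma_j$ of type (c). No closure is taken.
Passing to numerical classes and to closures, and letting $H$ tend to
zero, one recovers the Cone Theorem with the optimal length.

We know of no earlier result of this kind for singular varieties. On
a non-singular variety, rational curves are produced from a given
negative curve by bend and break in positive characteristic, or by
the recent jet construction of \cite{jets}. On a non-singular
rationally connected variety, rational curves generate the
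{\em group} of $1$-cycles \cite[IV.3.13]{Ko1}, \cite{TZ}.

Our proof does not deform $C$. Instead, we change the log structure
until $C$ lies in a non-klt centre, and use induction on the
dimension. If $[C]$ is on the boundary of $\NEb(X)$, the
singularities are created with a nef divisor which is trivial on $C$.
If the maximal rationally connected (MRC) quotient of $X$ has
dimension at least two, they are created by moving $K$ towards the
canonical class of the MRC fibration. In the remaining case $[C]$ is
an interior point, and numerical and algebraic equivalence agree.

The second operation forces us to enlarge the category. We allow
convex combinations of the relative canonical classes of a tower of
fibrations, and call the resulting objects {\em flagged varieties}.
For a single fibration, they are the algebraically integrable adjoint
foliated structures of \cite{AFS1,AFS2}, where the numerical Cone
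Theorem and minimal models are treated. Sections 2--4 establish what
we need for towers.

Two questions remain open. We can take $H=0$ only under a bigness
assumption (Theorem~\ref{big}). We also do not know whether one can
always take $\Lambda=0$ in (ii), that is, whether the length bound
can be imposed there on all the rational components.

\section{Preliminary}

We work over $\C$. Varieties and curves are integral, with the
exception of the quasi-log varieties of Section 7. Divisors have real
coefficients. A {\em model} of $X$ is a normal projective variety
birational to $X$. A {\em valuation} is $v=\ord_E$, for a prime
divisor $E$ on a model.

A {\em b-divisor} $\bP$ is a real function on the set of valuations,
and $\bP_Y$ is its trace on a model $Y$. An $\R$-Cartier divisor $P$
on a model defines the b-divisor $\overline P(v)=v(P)$. We call such
b-divisors {\em Cartier}; their nefness and bigness are tested on a
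high model. We use the negativity lemma in this form: if $\bP$ is
Cartier and nef over $Y$, and $\bP_Y\le D$ with $D$ $\R$-Cartier,
then $\bP\le\overline D$.

Let $Y\to Z$ be a morphism of projective varieties, birational onto
its image, and let $\omega$ be $\R$-Cartier on $Y$. A {\em minimal
model} $(Y',\omega')$ of $\omega$ over $Z$ is a birational
contraction over $Z$ to a $\Q$-factorial model $Y'$, such that the
push forward $\omega'$ is nef over $Z$ and
$\overline{\omega'}\le\overline\omega$. By the negativity lemma,
$\overline{\omega'}$ is then the largest Cartier b-divisor
$\le\overline\omega$ which is nef over $Z$. We refer to this as
{\em maximality}.

\begin{thm}\label{known}
The following results are known.
\begin{itemize}
\item[(i)] {\rm (\cite{BCHM}, \cite[\S4]{BZ})} With $Y\to Z$ as
above, a $\Q$-factorial generalized klt pair on $Y$, whose nef part
is nef over $Z$, has a minimal model over $Z$. Any exceptional
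divisor of log discrepancy at most one is the only exceptional
divisor of some $\Q$-factorial model over $Y$.
\item[(ii)] {\rm (\cite[Theorem 1.1]{HMX})} There is $\eta>0$,
depending only on $\dim Y$, such that if $E$ is a prime divisor on a
$\Q$-factorial $Y$ and $(Y,(1-\eta)E)$ is log canonical, then $(Y,E)$
is log canonical.
\item[(iii)] {\rm (\cite[Variant 1.6]{PS})} Let $g:Y\to T$ be a
morphism of projective varieties, $(Y,\Delta)$ a log canonical pair,
$P\sim_\R k(K_Y+\Delta)$ a Cartier divisor with $k$ a positive
integer, and $H_T$ very ample. Then
$g_*\cO_Y(P)\otimes\cO_T(k(\dim T+1)H_T)$ is globally generated.
\item[(iv)] {\rm (\cite[Theorem 1.1]{JLR})} Let $N$ be a nef
$\R$-divisor on a projective variety $V$, and $C$ a curve in the
smooth locus with $K_V\cdot C<0$. Every point of $C$ lies on a
rational curve $\Gamma$ with
$N\cdot\Gamma\le(\dim V+1)\,(N\cdot C)/(-K_V\cdot C)$.
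\end{itemize}
\end{thm}

We fix an integer $n$, which will bound the dimensions.

\begin{defn}
Let $X$ be a projective scheme, $\omega$ an $\R$-Cartier divisor and
$Z\subset X$ a closed subset. A curve $\Gamma$ is {\em good for
$(\omega,Z)$} if $\Gamma\subset Z$, or $\omega\cdot\Gamma>0$, or
$\Gamma$ is rational and $-\omega\cdot\Gamma\le n+1$.

A curve $C$ {\em decomposes over} a set of curves $\cG$ if it
satisfies (i) and (ii) of Theorem~\ref{main}, with ``elementary''
replaced by ``in $\cG$''.
\end{defn}

\begin{rem}\label{formal}
We use the following facts without further mention.
\begin{itemize}
\item[(i)] If $C$ decomposes over $\cG$, and each member of $\cG$
decomposes over $\cG'$, then $C$ decomposes over $\cG'$.
\item[(ii)] Decompositions push forward under a morphism $g:X'\to X$.
If $\Gamma$ is good for $(\omega',Z')$, $g(Z')\subset Z$ and
$\omega'\cdot\Gamma\le g^*\omega\cdot\Gamma$, then $g(\Gamma)$ is a
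point or is good for $(\omega,Z)$.
\end{itemize}
\end{rem}

\section{Flagged varieties}

Let $\K=\C(X)$. A {\em subfield} $F\subset\K$ is always assumed to
contain $\C$ and to be algebraically closed in $\K$. Let $r$ be the
transcendence degree of $\K/F$. A valuation $v$ is {\em horizontal}
over $F$ if it is trivial on $F$, and {\em vertical} otherwise. We
set $\epsilon_F(v)=1$ in the first case and $\epsilon_F(v)=0$ in the
second. The extension $\kappa(v)/\kappa(v|_F)$ of residue fields has
transcendence degree $s=r-\epsilon_F(v)$.

Call the forms $d\log g_1\wedge\dots\wedge d\log g_r$, with
$g_j\in\K^*$, {\em logarithmic}. Let $\cL_v\subset\Omega^r_{\K/F}$ be
the $\cO_v$-module which they generate. Comparing the residue
sequence
$$
0\to\Omega_{\kappa(v)}\to\Omega_{\cO_v}(\log)\otimes\kappa(v)
\to\kappa(v)\to 0
$$
with that of $v|_F$, or with $\Omega_F$ if $v$ is horizontal, we see
the following:
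\begin{itemize}
\item[(a)] $\cL_v$ is free of rank one. A logarithmic form generates
it if $g_1,\dots,g_s$ are units whose residues $\bar g_j$ form a
transcendence basis of $\kappa(v)/\kappa(v|_F)$ and, in the
horizontal case, $v(g_r)\ne0$.
\item[(b)] The forms $dg_1\wedge\dots\wedge dg_r$ with $g_j\in\cO_v$
generate $\mathfrak m_v^{\epsilon_F(v)}\cL_v$.
\item[(c)] There is a residue isomorphism
$\cL_v\otimes\kappa(v)\to\Omega^s_{\kappa(v)/\kappa(v|_F)}$. If
$g_1,\dots,g_s$ are units, it sends the logarithmic form to
$d\log\bar g_1\wedge\dots\wedge d\log\bar g_s$, multiplied by
$v(g_r)$ in the horizontal case.
\end{itemize}
Up to a rational factor, every logarithmic form can be written as in
(c): replace the $g_j$ by suitable monomials in the $g_j$ and in
elements of $F^*$.

Fix $0\ne\theta_F\in\Omega^r_{\K/F}$, and let $\bL_F(v)$ be its order
with respect to $\cL_v$. By (b), the canonical divisor of the
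foliation defined by $F$ on a model $Y$ is
$$
K_{Y/F}=(\bL_F-\epsilon_F)_Y.
$$
Unless stated otherwise, $\theta_F$ is the ratio of fixed top forms
of $\K/\C$ and $F/\C$. For $F'\subset F$, (a) then shows that
$(\bL_{F'}-\bL_F)(v)$ is the value at $v|_F$ of the analogous
b-divisor of $F/F'$, extended by homogeneity. In particular, it
vanishes if $v$ is horizontal over $F$.

\begin{lem}\label{tor}
Let $\C=F_0\subset\dots\subset F_m\subset\K$ be subfields, $X$ a
model, and $Z\subsetneq X$ a closed subset. There are toroidal
morphisms of projective simple normal crossings pairs
$$
(Y,D)\to(T_m,D_m)\to\dots\to(T_0,D_0)
$$
with these function fields, and a birational morphism $\pi:Y\to X$
which embeds $Y\setminus D$ into $X\setminus Z$.
\end{lem}

\begin{proof}
We obtain $(Y,D)\to(T_m,D_m)$ from \cite[Theorem 1.1]{ADK}. By
induction on $m$, applied to $D_m\subset T_m$, there is a tower
starting with a modification $(T'_m,D'_m)$. Toroidal morphisms are
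log smooth, so the fine and saturated base change of $(Y,D)$ is
toroidal over $(T'_m,D'_m)$ \cite{Ka}. Its open stratum is open in
$Y\setminus D$. Take a projective toroidal resolution.
\end{proof}

We call $Y$ a {\em toroidal model}. Let $f_i:Y\to T_i$ be the
projections, and write
$$
\bL_i=\bL_{F_i},\qquad L_i=K_Y+D-f_i^*(K_{T_i}+D_i).
$$
Thus $L_i$ is the divisor of $\theta_{F_i}$ as a section of
$\det\Omega_{Y/T_i}(\log)$. This line bundle is locally generated by
a logarithmic form, so $\bL_i\ge\overline{L_i}$, with equality on the
components of $D$. The same remark for $T_m\to T_i$ gives
\begin{equation}\label{ineq}
\bL_i-\overline{L_i}\ \ge\ \bL_m-\overline{L_m}\ \ge\ 0.
\end{equation}
By (b), $L_i-K_{Y/F_i}$ is the sum of the components of $D$ which are
horizontal over $F_i$. The other components of $D$ lie over $D_i$.

\begin{defn}
A {\em flagged variety} $\cX$ consists of a normal projective variety
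$X$, subfields $\C=F_0\subseteq\dots\subseteq F_m\subseteq\C(X)$,
real weights $t_i\ge0$ with $t_0>0$ and $\sum t_i=1$, a divisor
$B\ge0$, and a Cartier b-divisor $\bM$, such that the {\em class}
$$
\omega=\sum t_iK_{X/F_i}+B+\bM_X
$$
is $\R$-Cartier. Its {\em log discrepancy} is
$$
\bA=\sum t_i\bL_i+\bM-\overline\omega,
$$
and $\Nklt\cX$ is the union of the centres of the valuations with
$\bA(v)\le0$. We say that $\cX$ is {\em polarized} if $\bM$ is nef
and big.
\end{defn}

For $m=0$ and $\bM$ nef, this is a generalized pair. The function
$\bA$ is independent of the forms $\theta_{F_i}$, and of the choice
of $\bM$ in its $\R$-linear equivalence class. Set
$\epsilon=\sum t_i\epsilon_{F_i}$, so that $t_0\le\epsilon\le1$. Then
$B=(\epsilon-\bA)_X$. We may therefore define a flagged variety by
prescribing $\omega$ instead of $B$, provided that $\bA\le\epsilon$
on the prime divisors of $X$.

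A toroidal model is {\em adapted} to $\cX$ if $\bM=\overline M$ for a
divisor $M$ on $Y$, and $D$ contains the strict transform of
$\Supp B$. In this case
$$
\Theta:=\sum t_iL_i+M-\pi^*\omega=\sum_{E\subset D}\bA(E)E,
\qquad \bA\ge\overline\Theta+t_0(\bL_0-\overline{L_0}).
$$
Here $\bL_0-\overline{L_0}$ is the log discrepancy of $(Y,D)$. It is
positive on valuations whose centre is not in $D$. Therefore
\begin{equation}\label{nklt}
\Nklt\cX=\bigcup_{E\subset D,\ \bA(E)\le0}\pi(E).
\end{equation}

\begin{lem}\label{slack}
Let $\cX$ be polarized. There are an ample divisor $H$ and a
polarized flagged structure $\cX'$ on $X$, of class $\omega-H$, with
$\Nklt\cX'=\Nklt\cX$.
\end{lem}

\begin{proof}
On a resolution, write $M\equiv\pi^*H_0+A+G$, with $H_0$ and $A$
ample and $G\ge0$. Replace $M$ by the ample divisor
$M-\delta G-\delta\pi^*H_0$, and $\omega$ by $\omega-\delta H_0$.
Then $\bA$ drops by $\delta\overline G$. For small $\delta>0$, we
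conclude by \eqref{nklt}, on a toroidal model whose boundary contains
the preimage of $G$.
\end{proof}

\section{Semipositivity}

In this section $f:(Y,D)\to(T,D_T)$ is a toroidal morphism of
projective simple normal crossings pairs, with connected fibres. We
set $F=\C(T)$ and $L=K_Y+D-f^*(K_T+D_T)$. We denote by $\Theta$ a
divisor with coefficients in $[0,1]$, supported on the horizontal
part $D^h$ of $D$. The first lemma combines Theorem~\ref{known}(iii)
with E. Viehweg's fibre product trick, as in \cite{PS}.

\begin{lem}\label{semi}
Let $M$ be nef on $Y$ and set $N=L-\Theta+M$. Assume that
$N+f^*G\equiv S\ge0$ for some divisor $G$ on $T$. Then for every
ample $A$ and every valuation $v$ there is $S'\ge0$ with
$S'\equiv N+A$ and $v(S')\le v(S)$.
\end{lem}

\begin{proof}
Approximate $\Theta,G,S$ by $\Q$-divisors $\Theta_1,G_1,S_1$ with
$0\le\Theta_1\le\Theta$ and $0\le S_1\le S$. Choose a $\Q$-divisor
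$S_2\ge0$, numerically close to $A/2$, with $v(S_2)=0$. Then
$M_1=S_1+S_2-f^*G_1-L+\Theta_1$ is numerically close to $M+A/2$. We
may thus assume that $M$ is ample, that $M,\Theta,G,S$ are rational,
and that $N+f^*G=S$.

Let $g:(Y^r,D^r)\to(T,D_T)$ be the fine and saturated fibre product
of $r$ copies of $(Y,D)$, with projections $p_j$. It is an
irreducible toroidal pair, it receives a diagonal morphism from $Y$,
and
$$
K_{Y^r}+D^r\sim\sum p_j^*L+g^*(K_T+D_T).
$$
In monomial coordinates for $f$, the components of $D^h$ are cut out
by variables on which $f$ does not depend. So the divisors
$p_j^*D^h$ are reduced and have no common component, and
$D^r-\sum p_j^*\Theta$ is a log canonical boundary. It remains one
after adding a general divisor $\Q$-linearly equivalent to
$\sum p_j^*M$. Set $G_0=K_T+D_T+(\dim T+1)H_T$, with $H_T$ very
ample. By Theorem~\ref{known}(iii), the sheaf
$$
g_*\cO_{Y^r}\Bigl(k\bigl(\textstyle\sum p_j^*N+g^*G_0\bigr)\Bigr)
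$$
is globally generated for divisible $k$.

Near the centre of $v$ on $T$, this sheaf has a section with divisor
$k\sum p_j^*S$. Write that section in terms of global sections, and
restrict to the diagonal. We find a global section of
$k(rN+f^*G_0)$ on $Y$ whose order at $v$ is at most $kr\,v(S)$. This
suffices, since $A-\frac1rf^*G_0$ is ample for large $r$.
\end{proof}

The first consequence is well known (cf. \cite{CP}). The second is a
form of the positivity of the moduli part in \cite{ACSS}.

\begin{cor}\label{psef}
If $M$ is nef and $K_Y+M$ is pseudo-effective on a very general fibre
of $f$, then $K_{Y/F}+M$ is pseudo-effective.
\end{cor}

\begin{proof}
For every ample $A$, the divisor $L-D^h+M+A$ is big over $T$. Apply
Lemma~\ref{semi} to $M+A$, and let $A$ tend to zero.
\end{proof}

\begin{cor}\label{nef}
Let $\pi:Y\to X$ be a birational morphism to a model, let $M$ be nef
over $X$, and set $N=L-\Theta+M$. If $N$ has a minimal model
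$(Y_1,P)$ over $X\times T$, then $P$ is nef over $X$.
\end{cor}

\begin{proof}
Suppose not. Blowing up a negative curve, we find a common resolution
$Y'$ of $Y$ and $Y_1$ with a prime divisor $E$ covered by a family of
curves $\Gamma$, contracted over $X$, with $P\cdot\Gamma<0$. We omit
pullbacks from the notation. Write $N=P+J$ on $Y'$, so $J\ge0$, and
set $v=\ord_E$. Fix ample divisors $H$ on $X$ and $A$ on $Y$. Fix
$J_1\ge0$ on $Y'$ with $A-J_1$ ample, and $J_2\ge0$ on $Y$ with
$J_2\equiv-A$ over $X$.

Let $\delta>0$. For $b\gg0$ and $G$ sufficiently ample on $T$, the
divisor $M+\delta A+bH$ is ample on $Y$, and $P+\delta(A-J_1)+bH+G$
is ample on $Y'$. Hence $N+\delta A+bH+G\equiv S\ge0$ on $Y$, with
$v(S)=v(J)+\delta v(J_1)$. Lemma~\ref{semi} gives an effective
$S'\equiv N+2\delta A+bH$ with $v(S')\le v(S)$.

The divisor $N-S'-2\delta J_2$ is numerically trivial over $X$, so it
is at most $P$ by maximality. Therefore $R=S'+2\delta J_2-J$ is
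effective. It is numerically equivalent to $P$ over $X$, and
$v(R)\le\delta v(J_1+2J_2)$. For general $\Gamma$ we get
$P\cdot\Gamma\ge v(R)\,E\cdot\Gamma$. This is absurd for small
$\delta$.
\end{proof}

\begin{cor}\label{rat}
Let $X$ be a $\Q$-factorial projective variety of dimension at most
$n$, $F$ a subfield of $\C(X)$, and $N$ an ample divisor. If
$K_{X/F}+N$ is not pseudo-effective, then $X$ contains a rational
curve $\Gamma$ with $N\cdot\Gamma\le n+1$.
\end{cor}

\begin{proof}
Let $V$ be a very general fibre of a toroidal model $Y\to T$. The
pullback of $N$ to $V$ is nef and big, hence $\R$-linearly equivalent
to a klt boundary $\Delta$. By Corollary~\ref{psef}, $K_V+\Delta$ is
not pseudo-effective. By \cite[1.3.3]{BCHM}, there is a birational
contraction to a Mori fibre space $(V',\Delta')$. On its general
fibre $V''$, both $\Delta'$ and $-(K_{V''}+\Delta')$ are ample.

Apply Theorem~\ref{known}(iv) to a general complete intersection
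curve in $V''$. We obtain a rational curve $\Gamma'$ through a
general point of $V'$, with $\Delta'\cdot\Gamma'\le n+1$. Since
$\Delta$ is nef, $\overline\Delta\le\overline{\Delta'}$. So the
transform $\Gamma$ of $\Gamma'$ in $X$ satisfies
$N\cdot\Gamma\le\Delta'\cdot\Gamma'$.
\end{proof}

\section{Minimal models and adjunction}

We construct minimal models by removing one subfield at a time. For
$m=1$, see \cite{AFS1,AFS2}.

\begin{prop}\label{mm}
Consider a flagged variety on $Y$, of class $\omega$, with $\bA>0$.
Let $Y\to X$ be a birational morphism to a model, and assume that
$\bM$ is nef over $X$. Then $\omega$ has a minimal model
$(X',\omega')$ over $X$. Moreover, $X'$ carries a generalized klt
pair over $X$ whose log discrepancy is at most $\bA'/t_0$, where
$\bA'=\sum t_i\bL_i+\bM-\overline{\omega'}$.
\end{prop}

\begin{proof}
Pass to an adapted toroidal model. On each divisor exceptional over
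$Y$, strictly decrease the coefficient of $\Theta$ to a number in
$(0,t_0)$. This adds to $\omega$ an effective divisor whose support
is the union of the exceptional divisors. By the negativity lemma, a
minimal model of the new class contracts them all, and is a minimal
model of the old class. We may thus assume that $Y$ is toroidal and
$$
\omega=\sum t_iL_i+M-\Theta,
$$
where every component of $D$ has coefficient in $(0,1]$ in $\Theta$.

If $m=0$, we apply Theorem~\ref{known}(i). Otherwise set $T=T_m$,
$t=t_m$ and $c=1-t$. The words horizontal and vertical refer to
$F_m$. The divisor $Q=\sum t_i(L_i-L_m)$ is a pullback from $T$, and
$\omega=L_m+M-\Theta+Q$. Let $\Theta^h$ be the horizontal part of
$\Theta$, and set $N=L_m+M-\Theta^h$. Over $T$, the divisors $\omega$
and $N$ are equivalent to
$$
K_Y+(D-\Theta)+M\quad\text{and}\quad
K_Y+(D-\Theta^h-\eta f_m^*D_m)+M.
$$
Both are generalized klt for small $\eta>0$. Let $(Y_1,\omega_1)$ be
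a minimal model of $\omega$ over $X\times T$. Let $\bP$ be the
Cartier b-divisor given by a minimal model of $N$ over $X\times T$.
By Corollary~\ref{nef}, $\bP$ is nef over $X$.

Since $\omega\le N+Q\le\omega+f_m^*D_m$, maximality gives
$\overline{\omega_1}\le\bP+\overline Q$, with equality on horizontal
valuations. Set
$$
\bA_1=\sum t_i\bL_i+\bM-\overline{\omega_1}\ge\bA>0,\qquad
\bR=\bL_m+\bM-\bP.
$$
By \eqref{ineq} we have
$$
0\ \le\ \bR\ \le\ \bL_m+\bM+\overline Q-\overline{\omega_1}\ \le\
\bA_1,
$$
and $\bR=\bA_1$ on horizontal valuations.

Now endow $Y_1$ with the subfields $F_0,\dots,F_{m-1}$, the weights
$t_i/c$, the b-divisor $\bM+\frac tc\bP$ and the class $\omega_1/c$.
The log discrepancy is
$$
\bA_2=(\bA_1-t\bR)/c,\qquad\text{so}\qquad
0<\bA_1\le\bA_2\le\bA_1/c.
$$
Let $\epsilon_2$ be the function $\epsilon$ of the new weights. A
prime divisor $E\subset Y_1$ satisfies
$\bA_1(E)=\bA(E)\le\epsilon(E)$. If $E$ is horizontal, then
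$\bA_2(E)=\bA_1(E)\le1=\epsilon_2(E)$. If $E$ is vertical, then
$\bA_2(E)\le\epsilon(E)/c=\epsilon_2(E)$. So we have defined a
flagged variety.

By induction on $m$, it has a minimal model $(X',\omega'/c)$ over
$X$. Then $(X',\omega')$ is a minimal model of $\omega$. The
generalized pair given by the induction has log discrepancy at most
$(\bA'-t\bR)/t_0\le\bA'/t_0$.
\end{proof}

\begin{cor}\label{extract}
Let $\cX$ be a flagged variety with $\bM$ nef, and let $\pi:Y\to X$
be an adapted toroidal model.
\begin{itemize}
\item[(i)] There is a $\Q$-factorial model $X'\to X$ such that
$\bA\le\epsilon$ on the prime divisors of $X'$.
\item[(ii)] Let $E$ be a component of $D$ with $\bA(E)=0$. Assume
that $\pi(E)$ lies in the image of no component with $\bA<0$. Then we
can also arrange that $E$ is a divisor on $X'$ and $(X',E)$ is log
canonical.
\end{itemize}
\end{cor}

\begin{proof}
(i) For $0<\delta<t_0$ set
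$$
\Theta_\delta=\sum_{G\subset D}
\max\{\delta,\min\{\bA(G),\epsilon(G)\}\}\,G,\qquad
\omega_\delta=\pi^*\omega+\Theta-\Theta_\delta.
$$
The class $\omega_\delta$ defines a flagged variety on $Y$ with
positive log discrepancy. Let $(X',\omega')$ and $\bA'$ be given by
Proposition~\ref{mm}. Since $\pi_*\omega_\delta\le\omega$, the
negativity lemma gives $\overline{\omega'}\le\overline\omega$. Hence
$\bA\le\bA'\le\epsilon$ on the prime divisors of $X'$.

(ii) Choose effective Cartier divisors $S_1,S_2$ on $X$, independent
of $\delta$, with $\pi^*S_1\ge-\Theta$, $\ord_ES_1=0$ and
$\pi^*S_2\ge D$. Then
$\omega_\delta\ge\pi^*(\omega-S_1-\delta S_2)$, and maximality gives
$\bA'(E)\le\delta\ord_ES_2$. So the log discrepancy of $E$ for the
generalized klt pair on $X'$ tends to zero with $\delta$. If $E$ is
exceptional over $X'$, extract it by Theorem~\ref{known}(i). This
preserves (i), as $\bA(E)=0$. Since $X'$ is $\Q$-factorial, we may
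drop the nef part and the other boundary components. We conclude by
Theorem~\ref{known}(ii).
\end{proof}

The next result contains an effectivity statement for the different.
For a single foliation, compare \cite{CS}.

\begin{thm}[Adjunction]\label{adj}
Let $\cX$ be a flagged variety, and $\pi:Y\to X$ an adapted toroidal
model on which $M$ is ample. Let $E$ be a component of $D$ with
$\bA(E)=0$. Let $Z$ be the union of the images of the other
components with $\bA\le0$, and assume $\pi(E)\not\subset Z$. Then
there are a polarized flagged variety $\cW$ of dimension $\dim X-1$
and a surjective morphism $g:W\to\pi(E)$, such that
$\omega_W\equiv g^*\omega$ and $g(\Nklt\cW)\subset Z$.
\end{thm}

\begin{proof}
Take $X'$ as in Corollary~\ref{extract}(ii), and let $W$ be the
normalization of $E\subset X'$. Set $v=\ord_E$. Choose the forms
$\theta_i=\theta_{F_i}$ and the divisor $M$ so that
$\bL_i(v)=\bM(v)=0$. Then $\overline\omega(v)=0$, so $\omega$
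restricts to a divisor $\omega_W$ on $W$.

Let $F^W_i$ be the algebraic closure of $\kappa(v|_{F_i})$ in
$\kappa(v)=\C(W)$, with weight $t_i$. Let $\bL_i^W$ be defined by the
residue of $\theta_i$, and set $\bM^W=\overline{M|_E}$, which is nef
and big. The function
$$
\bA^W=\sum t_i\bL^W_i+\bM^W-\overline{\omega_W}
$$
does not depend on our choices.

1. {\em The non-klt locus.} Near any point of $E\subset Y$, the form
$\theta_i$ is a local equation of $L_i$ times a logarithmic form. By
(c), $\bL_i^W\ge\overline{L_i|_E}$. For $i=0$, the difference is the
log discrepancy of $(E,(D-E)|_E)$. As in \eqref{nklt}, a valuation
with $\bA^W\le0$ is centred on $E\cap E'$, for another component $E'$
of $D$ with $\bA(E')\le0$. Its centre therefore maps into $Z$.

2. {\em Effectivity.} Let $G$ be a prime divisor of $W$, and
$x\in X'$ the image of its generic point. Since $(X',E)$ is log
canonical, $E$ has at most nodes in codimension one
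\cite[2.31--2.32]{Ko2}. So $W\to X'$ is unramified at the generic
point of $G$, and the differentials of $\cO_{X',x}$ generate
$\Omega_W$ there. By (b), for each $i$ there are
$g_1,\dots,g_s\in\cO_{X',x}$ such that the relative top form
$d\bar g_1\wedge\dots\wedge d\bar g_s$ has order
$\epsilon_{F_i^W}(G)$ at $G$.

Let $u$ be an equation at $x$ of a multiple of $E$. We choose
$\theta_i=dg_1\wedge\dots\wedge dg_s$ if $E$ is vertical over $F_i$,
and $\theta_i=dg_1\wedge\dots\wedge dg_s\wedge d\log u$ otherwise.
Then $\bL_i(v)=0$ and $\bL_i^W(G)=\epsilon_{F_i^W}(G)$. By (b), we
have $\bL_i\ge\epsilon_{F_i}$ on the other prime divisors through
$x$. Hence
$$
(\overline\omega-\bM)_{X'}=\Bigl(\sum t_i\bL_i-\bA\Bigr)_{X'}
$$
is effective near $x$. By the negativity lemma,
$\overline\omega-\bM$ is effective over a neighbourhood of $x$. It
vanishes at $v$, so we may restrict it to $E$. We obtain
$\overline{\omega_W}(G)\ge\bM^W(G)$, that is,
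$\bA^W(G)\le\sum t_i\epsilon_{F_i^W}(G)$.
\end{proof}

\section{Numerically trivial cycles}

The following lemma is a variant of arguments of S. Bloch and
V. Srinivas \cite{BS}, and of \cite[IV.3.13]{Ko1}.

\begin{lem}\label{ruled}
Let $Y$ be a non-singular projective variety whose MRC quotient has
dimension at most one. There is an effective $1$-cycle $\Lambda$ such
that every numerically trivial $1$-cycle $z$ has the following
properties:
\begin{itemize}
\item[(i)] $z$ is algebraically trivial.
\item[(ii)] For each rational $\delta>0$, the cycle $z+\delta\Lambda$
is rationally equivalent to an effective cycle with rational
components.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $\dim Y\ge2$. A {\em ruling} of a projective variety
$V$ is a rational map $\phi:S\times\PP^1\dashrightarrow V$, with $S$
non-singular and projective. Its graph induces
$\phi_*:CH_0(S)\to CH_1(V)$. Call a subspace of $CH_1(V)$ {\em ruled}
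if there are finitely many rulings $\phi_j$ such that all its
elements have the form $\sum\phi_{j*}\zeta_j$, with $\deg\zeta_j=0$.

It suffices to show that the numerically trivial classes of $Y$ form
a ruled subspace. Then (i) is clear. For (ii), fix general points
$s_j\in S_j$ and set $\Lambda=\sum\phi_{j*}s_j$. The cycle
$\zeta_j+\delta s_j$ has positive degree on a smooth curve through
its support. So it is rationally equivalent to an effective cycle
supported at points $s$ over which the graph of $\phi_j$ has fibre
$\PP^1$.

Let $\Sigma\subset Y$ be a point if $Y$ is rationally connected, and
an irreducible multisection of the MRC fibration otherwise. The very
free curves in the fibres through the points of $\Sigma$ dominate $Y$
\cite[IV.3.9]{Ko1}. Cutting their parameter space by hyperplanes, we
get a dominant, generically finite ruling
$S\times\PP^1\dashrightarrow Y$ which sends $S\times0$ into $\Sigma$.
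Resolve it by blow-ups with smooth centres, to obtain $u:U\to Y$ and
$p:U\to S$.

We claim that the numerically trivial classes in $\ker p_*$ form a
ruled subspace. For $S\times\PP^1$ this is the projective bundle
formula. Consider a blow-up $\sigma$ with smooth connected centre
$Z$. The kernel of $\sigma_*$ is the image of $CH_0(Z)$ under a
ruling by lines in the fibres, and its numerically trivial classes
come from cycles of degree zero. Also, every ruling lifts through
$\sigma$, because $\sigma$ has a section over the generic point of
any subvariety. The claim follows by induction on the number of
blow-ups.

Let $j:S'\to U$ be a resolution of the strict transform of
$S\times0$, so that $q=pj$ is birational. If $z\equiv0$ on $Y$, then
$$
w=u^*z-j_*q^*p_*u^*z
$$
is numerically trivial and $p_*w=0$. The image in $Y$ of the second
term is numerically trivial and supported on $\Sigma$, hence zero.
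Therefore $z=u_*w/\deg u$, and $z$ lies in a fixed ruled subspace.
\end{proof}

\section{The cone theorem}

\begin{thm}[Cone Theorem]\label{cone}
Let $\cX$ be a polarized flagged variety of dimension at most $n$.
Every curve in $X$ decomposes over the curves which are good for
$(\omega,\Nklt\cX)$.
\end{thm}

The proof is by induction on $\dim X$, the case of a point being
empty. In the next two lemmas we assume the theorem in smaller
dimension. The first uses a filtration by thresholds, as in
\cite{HM,Fu}.

\begin{lem}\label{path}
Let $\cX_0,\cX_1$ be polarized flagged structures on $X$, with the
same subfields and the same $\bM$. For $s\in[0,1]$, let $\cX_s$ be
obtained by linear interpolation of the weights and of the boundary,
and let $\omega_s$ be its class. Then every curve in $\Nklt\cX_1$
decomposes over the curves which are good for
$(\omega_s,\Nklt\cX_0)$ for some $s$.
\end{lem}

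\begin{proof}
By Kodaira's lemma and Lemma~\ref{tor}, there is a toroidal model,
adapted to both structures, with a divisor $G\ge0$ supported on $D$
such that $M-G$ is ample. As $M$ is nef, we may take the coefficients
of $G$ small, positive and general. Replace $M$ by $M-G$, keeping the
classes $\omega_s$. By \eqref{nklt}, the non-klt loci of $\cX_0$ and
$\cX_1$ do not change.

Let $E_1,\dots,E_l$ be the components of $D$ with
$\bA_0(E_j)>0\ge\bA_1(E_j)$, and define $s_j$ by $\bA_{s_j}(E_j)=0$.
Since $G$ is general, we may assume $s_1<\dots<s_l$. Set
$$
Z_j=\Nklt\cX_0\cup\pi(E_1)\cup\dots\cup\pi(E_j),
$$
so that $\Nklt\cX_1\subset Z_l$. We prove the assertion for curves in
$Z_j$ by induction on $j$. It is trivial for $j=0$.

Let $C\subset\pi(E_j)$ be a curve not contained in $Z_{j-1}$. Every
other component of $D$ with $\bA_{s_j}\le0$ maps into $Z_{j-1}$, so
Theorem~\ref{adj} applies to $\cX_{s_j}$ and $E_j$. Choose a curve in
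$W$ which maps onto $C$, and decompose it by Theorem~\ref{cone} for
$\cW$. It follows that $C$ decomposes over the curves which are good
for $(\omega_{s_j},Z_{j-1})$. The curves in $Z_{j-1}$ have already
been treated.
\end{proof}

\begin{lem}\label{closed}
Let $\cX$ be polarized, with $X$ $\Q$-factorial. Then $\NEb(X)$ is
the closure of the cone generated by the curves which are good for
$(\omega,\Nklt\cX)$.
\end{lem}

\begin{proof}
Suppose not. By Straszewicz's theorem, some exposed ray $R$ of
$\NEb(X)$ is not in this closure. Let $L$ be nef with
$L^\perp\cap\NEb(X)=R$. Since $R$ is extremal, whenever it lies in
the closed cone generated by a set of curves, it is a limit of rays
spanned by members of that set. In particular $\omega\cdot R\le0$.

Assume that $L$ is big. Then $G\cdot R<0$ for some divisor $G\ge0$,
and $R$ is a limit of rays of curves in $\Supp G$. Let $\cX_0=\cX$,
and obtain $\cX_1$ by adding a large multiple of $G$ to the boundary.
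By Lemma~\ref{path}, $R$ is a limit of rays of curves $\Gamma$, each
good for some $(\omega_s,\Nklt\cX)$. Near $R$ we have
$G\cdot\Gamma<0$, hence $\omega_s\cdot\Gamma\le\omega\cdot\Gamma$. So
these curves are good for $(\omega,\Nklt\cX)$, a contradiction.

Assume that $L$ is not big. Take $\cX'$ as in Lemma~\ref{slack}, with
boundary $B'$, b-divisor $\bM'$ and class $\omega'=\omega-H$. As
$\omega'\cdot R<0$, we may scale $L$ so that $N=L-\omega'$ is ample.
For $b\ge0$ we have
$$
(b+1)L=\sum t_i(K_{X/F_i}+N+bL)+B'+\bM'_X.
$$
Since $\bM'_X$ is big, some $K_{X/F_i}+N+bL$ is not pseudo-effective.
Corollary~\ref{rat} gives a rational curve $\Gamma_b$ with
$(N+bL)\cdot\Gamma_b\le n+1$. These curves have finitely many
numerical classes, so $L\cdot\Gamma_b=0$ for large $b$. Then
$\Gamma_b$ spans $R$, and
$-\omega\cdot\Gamma_b\le N\cdot\Gamma_b\le n+1$. This is again a
contradiction.
\end{proof}

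\begin{proof}[Proof of Theorem~\ref{cone}]
By Corollary~\ref{extract}(i), we may pull back $\cX$ and assume that
$X$ is $\Q$-factorial. Let $\cX'$ and $\omega'=\omega-H$ be as in
Lemma~\ref{slack}. Set $d=\dim X$, and fix a curve $C$.

\smallskip
1. {\em Assume that $[C]$ lies on the boundary of $\NEb(X)$.} There
is a nef divisor $L\not\equiv0$ with $L\cdot C=0$; in particular
$d\ge2$. Let $\pi:Y\to X$ be a resolution with a prime divisor $E$
such that $\pi(E)=C$. Set $P_b=\pi^*(bL+H)$. Then
$\vol(P_b)\ge db\,L\cdot H^{d-1}$ tends to infinity with $b$, a fact
used in the same way in \cite{CTX}. For $e>0$ we have the standard
estimate (see \cite[\S4]{LM})
$$
\vol(P_b)-\vol(P_b-eE)\le d\int_0^e\vol\bigl((P_b-sE)|_E\bigr)\,ds.
$$
The right hand side is independent of $b$, as $\pi^*L|_E\equiv0$. So
for any $e$, and $b\gg0$, there is an effective $G\equiv bL+H$ with
$\ord_EG\ge e$.

Let $\cX_0=\cX'$, and obtain $\cX_1$ by adding $G$ to the boundary.
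If $e$ is large, then $C\subset\Nklt\cX_1$, and Lemma~\ref{path}
decomposes $C$. Since $L$ is nef and $L\cdot C=0$, every curve
$\Gamma$ which occurs has $L\cdot\Gamma=0$. Therefore
$$
\omega_s\cdot\Gamma=(\omega-(1-s)H)\cdot\Gamma\le\omega\cdot\Gamma,
$$
and we are done.

\smallskip
2. {\em Assume that the MRC quotient of a resolution of $X$ has
dimension at least two.} Let $R\subset\K$ be its function field, and
let $F'_i$ be the algebraic closure in $\K$ of the compositum $F_iR$.

We claim that $K_{X/F_i}-K_{X/F'_i}$ is pseudo-effective. Take a
toroidal model $Y\stackrel{g}{\to}T'\to T$ for $F_i\subset F'_i$. The
general fibres of $T'\to T$ map generically finitely to the MRC
quotient, and their images cover a dense subset of it. By \cite{GHS}
they are not uniruled, so their canonical class is pseudo-effective
\cite{BDPP}. By Corollary~\ref{psef}, $K_{T'/F_i}$ is
pseudo-effective. Let $D'$ be the part of the boundary of $T'$ which
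is horizontal over $T$. Let $D''$ be the part of $D$ which is
horizontal over $T$ and vertical over $T'$. Then $D''$ lies over
$D'$, so
$$
K_{Y/F_i}-K_{Y/F'_i}=g^*(K_{T'/F_i}+D')-D''\ge g^*K_{T'/F_i}.
$$
The claim follows. We may therefore choose effective divisors
$$
G_i\equiv K_{X/F_i}-K_{X/F'_i}+\tfrac12H.
$$

Some prime divisor $S\supset C$ of $X$ is vertical over $R$.
Otherwise every element of $R^*$ would be a unit at the generic point
of $C$, and $R$ would embed into $\C(C)$. Fix $0<\delta<t_0$ such
that $\frac12H-\delta S$ is ample.

We modify $\cX'$ in $m+1$ stages. For $i=m,\dots,1$ in turn, transfer
the weight $t_i$ from $F_i$ to $F'_i$, and add $t_iG_i$ to the
boundary. Finally, transfer the weight $t_0-\delta$ from $F_0$ to
$F'_0=R$, and add $(t_0-\delta)G_0+\delta S$. Both ends of the stage
with index $i$ are flagged varieties for the chain
$$
F_0\subseteq\dots\subseteq F_i\subseteq F'_i\subseteq\dots
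\subseteq F'_m,
$$
so Lemma~\ref{path} applies to each stage. Every intermediate class
is numerically of the form $\omega'+\frac\tau2H+\sigma\delta S$ with
$\sigma,\tau\in[0,1]$. Hence $\omega$ minus this class is nef.

For the final structure, $\epsilon(S)=\delta$ and the boundary
contains $\delta S$. So $S$, and with it $C$, lies in the non-klt
locus. We conclude by applying Lemma~\ref{path} to the stages in
reverse order.

\smallskip
3. {\em In the remaining case}, $[C]$ is an interior point of
$\NEb(X)$, and Lemma~\ref{ruled} applies to a resolution
$\pi:Y\to X$. As $X$ is $\Q$-factorial, the kernel of
$N_1(Y)\to N_1(X)$ is spanned by contracted curves. Thus every
numerically trivial cycle on $X$ is the image of a numerically
trivial cycle on $Y$.

By Lemma~\ref{closed}, every rational interior point of $\NEb(X)$ is
the class of an effective cycle with good components. Applied to
$[C]$, this gives the algebraic equivalence, by Lemma~\ref{ruled}(i).
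Applied to $[C-\delta\pi_*\Lambda]$, for a small rational $\delta>0$,
it gives
$$
C=Z+\pi_*(z+\delta\Lambda),
$$
where $Z$ is effective with good components and $z\equiv0$. We
conclude by Lemma~\ref{ruled}(ii).
\end{proof}

\section{Quasi-log varieties}

We follow the terminology of \cite[\S4]{Am}, which is compared with
that of \cite{Fu} in \cite{Fu2}. A quasi-log variety $(X,\omega)$ is
the union of $X_{-\infty}$ and of finitely many qlc centres. A pair
is a quasi-log variety, with $\omega=K+B$. The only result we need is
the following combination of \cite[Theorem 4.4]{Am} with
\cite[\S4 and Theorems 1.9, 1.10]{Fu}.

\begin{thm}[Ambro, Fujino]\label{sub}
Let $(X,\omega)$ be a quasi-projective quasi-log variety, $H$ an
ample divisor, and $\nu:W\to X$ the normalization of a qlc centre
$V$. There is a pair $(W,\Delta)$ with
$K_W+\Delta\sim_\R\nu^*(\omega+H)$, such that $\nu$ maps
$\Nklt(W,\Delta)$ into the union of $X_{-\infty}$ and of the qlc
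centres strictly contained in $V$.
\end{thm}

\begin{thm}\label{qlog}
Let $(X/S,\omega)$ be a projective quasi-log variety, $H$ a
relatively ample divisor, and $X_s$ a closed fibre of dimension $n$.
On the scheme $X_s$, every curve decomposes over the curves $\Gamma$
such that $\Gamma\subset X_{-\infty}$, or $(\omega+H)\cdot\Gamma>0$,
or $\Gamma$ is rational and $0<-\omega\cdot\Gamma\le n+1$.
\end{thm}

\begin{proof}
We may assume that $S$ is affine.

1. Let $V$ be a qlc centre. We show that every curve in $V_s$
decomposes, on $X_s$, over the curves which are good for
$(\omega+H,X_{-\infty})$. We use induction on $\dim V$, for all $H$
and all $X/S$ with $\dim X_s\le n$ at once.

Apply Theorem~\ref{sub} with $H/2$. By induction, it suffices to
decompose the curves of $W_s$ over those which are good for
$(K_W+\Delta+\frac12\nu^*H,\Nklt(W,\Delta))$. If $W$ maps to $s$,
this is Theorem~\ref{cone}, with $m=0$ and $M=\frac12\nu^*H$.

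Otherwise, let $G$ be the divisor on $W$ of a regular function on $S$
which vanishes at $s$ but not on $W$. The closed sets
$Z_c=\Nklt(W,\Delta+cG)$ increase with $c\ge0$, and contain $W_s$ for
large $c$. They jump at finitely many values $0<c_1<\dots<c_l$; set
$c_0=0$. The non-log canonical locus of $(W,\Delta+c_jG)$ lies in
$Z_{c_{j-1}}$, and the rest of $Z_{c_j}$ is covered by qlc centres of
this pair of dimension less than $\dim V$. Apply the inductive
hypothesis to these centres, with the ample divisor $\frac12\nu^*H$,
for $j=l,\dots,1$. Since $G\sim0$, this gives the decomposition.

2. Apply Step 1 with $\delta H$ in place of $H$, where
$0<\delta\le\frac12$. Let $\Gamma$ be a rational curve with
$-(\omega+\delta H)\cdot\Gamma\le n+1$ and
$(\omega+H)\cdot\Gamma\le0$. Then $H\cdot\Gamma\le2(n+1)$, so the
class of $\Gamma$ lies in a finite set independent of $\delta$. For
small $\delta$, it follows that $0<-\omega\cdot\Gamma\le n+1$.
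\end{proof}

Theorem~\ref{main} is the case of a pair over a point. For a
projective scheme $V$, let $\Eff(V)$ be the cone of effective
$1$-cycles modulo algebraic equivalence.

\begin{cor}
In Theorem~\ref{qlog}, let $\Eff(X_s)_{-\infty}$ be the image of
$\Eff(X_s\cap X_{-\infty})$. There are finitely many rational curves
$\Gamma_j\subset X_s$, with $0<-\omega\cdot\Gamma_j\le n+1$, such
that
$$
\Eff(X_s)=\Eff(X_s)_{\omega+H\ge0}+\Eff(X_s)_{-\infty}+
\sum\Q_{\ge0}[\Gamma_j].
$$
\end{cor}

\begin{proof}
If $-\omega\cdot\Gamma\le n+1$ and $(\omega+H)\cdot\Gamma<0$, then
$H\cdot\Gamma<n+1$. Curves of bounded degree fall into finitely many
algebraic equivalence classes.
\end{proof}

The next corollary applies to every contraction $\varphi_F$ of
\cite[Theorem 0.2(i)]{Am}.

\begin{cor}
Let $X/S$ be a projective quasi-log variety such that $-\omega$ is
relatively ample and $X_{-\infty}\to S$ is finite. Then every curve
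in a closed fibre $X_s$ is rationally equivalent, on $X_s$, to an
effective cycle with rational components. The cone $\Eff(X_s)$ is
generated by finitely many rational curves $\Gamma$ with
$-\omega\cdot\Gamma\le\dim X_s+1$.
\end{cor}

\begin{proof}
Take $H=-\omega$.
\end{proof}

\section{The big case}

The ample divisor $H$ can be omitted when the pair supplies its own
polarization. Here a Weil divisor is called big if it is
$\R$-linearly equivalent to the sum of an ample and an effective
divisor.

\begin{thm}\label{big}
Let $(X,B)$ be a projective pair of dimension $n$, with $B$ rational.
Assume that one of $B$, $K+B$, $-(K+B)$ is big. Then every curve
decomposes over the curves $\Gamma$ such that
$\Gamma\subset\Nklt(X,B)$, or $(K+B)\cdot\Gamma>0$, or $\Gamma$ is
rational and $0\le-(K+B)\cdot\Gamma\le n+1$.
\end{thm}

\begin{proof}
Write $a(K+B)+bB\sim_\R A+G$, with $A$ ample, $G\ge0$, and $(a,b)$
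one of $(0,1)$, $(1,0)$, $(-1,0)$. For small $\delta>0$,
$$
(1+\delta a)(K+B)\sim_\R K+\bigl((1-\delta b)B+\delta G\bigr)+\delta A.
$$
The right hand side is the class of a polarized flagged variety with
$m=0$ and $M=\delta A$, whose non-klt locus lies in $\Nklt(X,B)$.
Apply Theorem~\ref{cone}. The bound it gives for the rational curves
is $(n+1)/(1+\delta a)$. This implies the bound $n+1$ for small
$\delta$, since the degrees of $K+B$ on curves have bounded
denominators.
\end{proof}

\end{document}
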